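\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ovl}{\overline}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Minasyan's double coset criterion for the Wilson-Zalesskii property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be subgroups of a residually finite group $G$. Minasyan proved that the double cosets $(H \cap L)K$ are separable, for all finite index subgroups $L$ of $G$ containing $H \cap K$, if and only if $HK$ is separable and $\ovl{H} \cap \ovl{K}=\ovl{H \cap K}$ in the profinite completion of $G$. We give a short direct proof of this theorem. Both implications come from one elementary test for membership in a double coset, applied to $H$ and $K$ and then to their closures. The proof is valid for any subgroup $G$ of a profinite group.
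\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a residually finite group, regarded as a subgroup of its profinite completion $\widehat G$. For $S \subseteq G$ we write $\ovl{S}$ for the closure of $S$ in $\widehat G$, and we call $S$ \emph{separable} when $G \cap \ovl{S}=S$.

Given two subgroups $H,K \leqslant G$, one frequently needs to know that $H \cap K$ is dense in $\ovl{H} \cap \ovl{K}$, that is,
\begin{equation}\label{eq:WZ}
\ovl{H} \cap \ovl{K}=\ovl{H \cap K}.
\end{equation}
This equality appears in the work on conjugacy separability by Ribes and Zalesskii \cite{R-Z}, by Ribes, Segal and Zalesskii \cite{R-S-Z} and by Wilson and Zalesskii \cite{W-Z}. It also enters the proof of the Hanna Neumann conjecture for surface groups by Antol\'{\i}n and Jaikin-Zapirain \cite{A-J}. Its precise relation to the separability of double cosets was found by Minasyan.

\begin{thm}[{\cite[Theorem~1.1]{Min}}]\label{thm:main}
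For any residually finite group $G$ and any subgroups $H,K \leqslant G$, the two conditions below are equivalent:
\begin{itemize}
\item[(a)] $HK$ is separable in $G$ and \eqref{eq:WZ} holds in $\widehat G$;
\item[(b)] $(H \cap L)K$ is separable in $G$ whenever $L$ is a finite index subgroup of $G$ containing $H \cap K$.
\end{itemize}
\end{thm}

The argument in \cite{Min}, which is the only earlier proof that we know of, goes through an auxiliary condition on the finite quotients of $G$. The intersection $H \cap K$ is called \emph{tractable} if each finite index normal subgroup $M$ of $G$ contains another one, $N$, with $HN \cap KN \subseteq (H \cap K)M$. This condition is compared with \eqref{eq:WZ} in \cite[Proposition~2.4]{Min} (one direction goes back to \cite[Corollary~10.4]{A-J}) and with (b) in \cite[Proposition~3.1]{Min}. Thus there are four implications to prove. In two of them $N$ has to be produced from $M$: once by a finite intersection argument in $\widehat G$, and once by separating a set of coset representatives from a double coset.

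Here we prove Theorem~\ref{thm:main} without any intermediate condition. The idea is as follows. Let $U$ be an open subgroup of $\widehat G$ and let $h \in H$. Then $h$ lies in $(H \cap U)K$ exactly when the coset $Uh$ meets $H \cap K$, and, for the same reason, $h$ lies in the closure of $(H \cap U)K$ exactly when $Uh$ meets $\ovl{H} \cap \ovl{K}$. So, for separable $HK$, the separability of $(H \cap U)K$ says that $H \cap K$ and $\ovl{H} \cap \ovl{K}$ meet the same cosets $Uh$. As $U$ varies, this is just the density of $H \cap K$ in $\ovl{H} \cap \ovl{K}$.

The membership test is Lemma~\ref{lem:test}, and Theorem~\ref{thm:main} is a special case of Proposition~\ref{prop:main}, in which $\widehat G$ is replaced by an arbitrary profinite group containing $G$. The proposition also covers the pro-$\cC$ versions of the theorem obtained in \cite{Min} (see Remark~\ref{rem:pro-C}). The description of \eqref{eq:WZ} by means of finite quotients, which is useful in its own right, is neither used nor reproved here.

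The ingredients of our proof are standard. In particular, a special case of the computation in Lemma~\ref{lem:test}(i) occurs in the proof of \cite[Proposition~3.1]{Min}, and fact (F3) below is used in the proof of \cite[Proposition~2.4]{Min}. The simplification comes from applying the same computation to the closed subgroups $\ovl{H}$ and $\ovl{K}$.

Let us recall the principal consequence of the theorem. In the terminology of \cite{A-J}, the \emph{Wilson-Zalesskii property} of $G$ is the validity of \eqref{eq:WZ} for all finitely generated $H,K \leqslant G$. If $HK$ is separable for all such $H$ and $K$, then $G$ is \emph{double coset separable}. When $H$ is finitely generated, so is its finite index subgroup $H \cap L$, and therefore the implication from (b) to (a) gives the following.

\begin{cor}[{\cite[Corollary~1.2]{Min}}]
Double coset separability implies the Wilson-Zalesskii property.
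\end{cor}

This applies, for instance, to free groups, surface groups and limit groups, which are double coset separable by results of Gitik and Rips \cite{G-R}, Niblo \cite{Nib}, and Minasyan and Mineh \cite{M-M}, respectively.

\section{A restatement of membership in a double coset}
From now on $P$ is a profinite group and a bar denotes closure in $P$. We say that one set \emph{meets} another if their intersection is non-empty.

\subsection{Closures in a profinite group}
The group $P$ is compact and Hausdorff, its open normal subgroups form a base of neighbourhoods of $1$, and its open subgroups are closed and have finite index (see \cite[Section~2.1]{Rib-Zal}). We will need three familiar facts, whose proofs we recall.

\begin{itemize}
\item[(F1)] \emph{If $A,B \subseteq P$ then $\ovl{AB}=\ovl{A}\,\ovl{B}$.} Indeed, $AB \subseteq \ovl{A}\,\ovl{B} \subseteq \ovl{AB}$ by continuity of multiplication, and $\ovl{A}\,\ovl{B}$ is compact, hence closed.
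\item[(F2)] \emph{If $A \subseteq P$ and $U$ is an open subgroup of $P$ then $\ovl{A \cap U}=\ovl{A} \cap U$.} This holds because $U$ is both open and closed.
\item[(F3)] \emph{If $A \leqslant P$ then $\ovl{A}$ is the intersection of the open subgroups of $P$ containing $A$.} Indeed, all these subgroups are closed. If $x \notin \ovl{A}$ then $xN \cap A=\emptyset$ for some open normal subgroup $N$, so $x$ lies outside the open subgroup $AN$.
\end{itemize}

\subsection{The membership test}

\begin{lemma}\label{lem:test}
Let $H,K \leqslant P$, let $U$ be an open subgroup of $P$ and put $S=(H \cap U)K$. Then for all $h \in H$ and $k \in K$,
\begin{itemize}
\item[(i)] $hk \in S$ if and only if $Uh$ meets $H \cap K$;
\item[(ii)] $hk \in \ovl{S}$ if and only if $Uh$ meets $\ovl{H} \cap \ovl{K}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $k \in K$, we have $hk \in (H \cap U)K$ if and only if the coset $(H \cap U)h$ meets $K$. As $h \in H$, this coset equals $H \cap Uh$, which proves (i). By (F1) and (F2), $\ovl{S}=(\ovl{H} \cap U)\ovl{K}$, so (ii) is statement (i) for the subgroups $\ovl{H}$ and $\ovl{K}$.
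\end{proof}

\section{Characterising density of the intersection}
Let $G$ be any subgroup of $P$, with the induced topology. Thus a subset $S \subseteq G$ is closed in $G$ when $G \cap \ovl{S}=S$.

\begin{prop}\label{prop:main}
For any subgroups $H,K \leqslant G$, the two conditions below are equivalent:
\begin{itemize}
\item[(a)] $HK$ is closed in $G$ and $\ovl{H} \cap \ovl{K}=\ovl{H \cap K}$ in $P$;
\item[(b)] $(H \cap U)K$ is closed in $G$ whenever $U$ is an open subgroup of $P$ containing $H \cap K$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (a) holds. Let $U$ be an open subgroup of $P$, put $S=(H \cap U)K$ and take $g \in G \cap \ovl{S}$. Since $S \subseteq HK$ and $HK$ is closed in $G$, we can write $g=hk$ with $h \in H$ and $k \in K$. By Lemma~\ref{lem:test}(ii), $Uh$ meets $\ovl{H} \cap \ovl{K}=\ovl{H \cap K}$. Being open, $Uh$ must then meet $H \cap K$, so $g \in S$ by Lemma~\ref{lem:test}(i). This proves (b).

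Conversely, suppose that (b) holds. The choice $U=P$ shows that $HK$ is closed in $G$. Take $x \in \ovl{H} \cap \ovl{K}$, let $U$ be any open subgroup of $P$ containing $H \cap K$, and put $S=(H \cap U)K$. Since $x \in \ovl{H}$, we have $Ux=Uh$ for some $h \in H$. This coset meets $\ovl{H} \cap \ovl{K}$ at $x$, so Lemma~\ref{lem:test}(ii), with $k=1$, gives $h \in G \cap \ovl{S}=S$. By Lemma~\ref{lem:test}(i), $Ux$ meets $H \cap K \subseteq U$, whence $x \in U$. Now (F3) shows that $x \in \ovl{H \cap K}$. Since $\ovl{H \cap K}$ is always contained in $\ovl{H} \cap \ovl{K}$, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P=\widehat G$. The finite index subgroups of $G$ are exactly the subgroups $L=G \cap U$ with $U$ an open subgroup of $\widehat G$ (given $L$, with normal core $N$, let $U$ be the preimage of $L/N$ under the projection $\widehat G \to G/N$). For such $L$ and $U$ we have $H \cap L=H \cap U$, and $L$ contains $H \cap K$ if and only if $U$ does. So Proposition~\ref{prop:main} becomes the statement of the theorem.
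\end{proof}

\begin{rem}\label{rem:pro-C}
Let $\cC$ be a formation of finite groups and let $G$ be a residually-$\cC$ group. Then $G$ embeds in its pro-$\cC$ completion $P=\varprojlim G/N$, where $N$ runs over the normal subgroups with $G/N \in \cC$. The open subgroups of $P$ are the preimages of subgroups under the projections $P \to G/N$, so their intersections with $G$ are exactly the subgroups open in the pro-$\cC$ topology of $G$. Hence Proposition~\ref{prop:main} also gives Theorem~\ref{thm:main} with $\widehat G$ replaced by $P$, and with ``separable'' and ``finite index'' replaced by ``closed'' and ``open'' in the pro-$\cC$ topology.
\end{rem}

The first half of condition (a) does not imply the second: in \cite[Section~4]{Min} this is shown for $P=\widehat G$, with $G$ a split extension of $\Z^4$ by $SL_2(\Z)$. When $P$ may be chosen freely there is an abelian example, which illustrates Lemma~\ref{lem:test}.

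\begin{ex}
Let $P=\Z_p$ be the additive group of $p$-adic integers and choose a unit $\alpha \in \Z_p \setminus \Q$. Put $H=\Z$, $K=\Z\alpha$ and $G=H+K$. Then $H+K$ is trivially closed in $G$, while $H \cap K=\{0\}$ and $\ovl{H}=\ovl{K}=P$. For $U=p\Z_p$, the coset $U+1$ meets $\ovl{H} \cap \ovl{K}$ but not $H \cap K$. Accordingly, $1$ belongs to the closure of $(H \cap U)+K=p\Z+\Z\alpha$ but not to this set itself.
\end{ex}

\end{document}
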